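# A short proof of the vanishing relaxation limit for the JMGT equation with Neumann and absorbing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Nikolić proved that the Jordan–Moore–Gibson–Thompson (JMGT) equation with Neumann or mixed Neumann–absorbing boundary conditions is well posed uniformly in the relaxation time $\tau$. They also proved that its solutions converge weakly-$*$ to the solution of the Westervelt equation as $\tau\to0$. We give a short proof that treats both boundary conditions at once. It consists of one a priori estimate, one application of elliptic regularity and one difference estimate. It needs weaker hypotheses in the absorbing case, and it gives strong convergence at the optimal rate $O(\tau)$.

## 1. Introduction

Fix $c,\delta,\beta,T,\bar\tau>0$ and $k\in\mathbb R$. For $0\le\tau\le\bar\tau$ put $b=\delta+\tau c^2$ and consider

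$$
\begin{gathered}
\tau\psi_{ttt}+(1-2k\psi_t)\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=0\quad\text{in }Q=\Omega\times(0,T),\\
\partial_n\psi=g\ \text{ on }\Gamma,\qquad \partial_n\psi=-\beta\psi_t\ \text{ on }\Sigma,
\end{gathered}\tag{1}
$$

with zero initial data. This is the JMGT equation if $\tau>0$ and the Westervelt equation if $\tau=0$. The domain $\Omega\subset\mathbb R^d$, $d\le3$, is bounded and of class $C^{1,1}$. There are two cases:

- **(N)** $\Gamma=\partial\Omega$ and $\Sigma=\emptyset$.
- **(A)** $\partial\Omega$ is divided into $\Gamma$ and $\Sigma$ by a Lipschitz interface, which may be empty.

### Previous results

Kaltenbacher and Nikolić [1] proved uniform well-posedness for small $g$, and weak-$*$ convergence as $\tau\to0$. These are their Theorems 4.1 and 5.1 in case (N), and Theorems 6.5 and 6.6 in case (A). I know of no other proof of these theorems. Their proof has four parts:

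1. They develop a linear theory with variable coefficients at two levels of regularity. It uses a lifting of $g$, an eigenfunction basis, and the multipliers $\psi_{tt}$ and $-\Delta\psi_{tt}$.
2. In case (A) they add an estimate for the time-differentiated linear equation.
3. They construct a fixed point, with the self-mapping property in one norm and contraction in another.
4. They pass to the limit by compactness, quoting a uniqueness theorem for the Westervelt equation.

For homogeneous Dirichlet conditions, weak-$*$ convergence was proved in [2]. Strong convergence with rates is due to Bongarti, Charoenphon and Lasiecka [3], and a linear rate to Nikolić [4]. Kaltenbacher [5] treats time-periodic problems with mixed boundary conditions, and her survey [6] streamlines the Dirichlet theory. Both of these works proceed by linearization and a fixed point.

For mixed Neumann–absorbing conditions, Nikolić [7] recently proved a linear rate for a spatial discretization of a related pressure formulation. She notes that only the weak convergence of [1] appears to be available for the continuous problem with such conditions.

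### What is new

We apply Galerkin's method directly to the nonlinear equation, with the coefficient $1-2k\psi_t$ truncated. We test its time derivative with the single multiplier

$$\psi_{tt}+4\lambda\psi_{ttt},\qquad \lambda\ge\tau .$$

The resulting estimate closes without second spatial derivatives, and the absorbing terms can be dropped because of their sign. Elliptic regularity then shows that the truncation is inactive. One difference estimate gives both uniqueness and the singular limit.

The proof uses no linearized problem, lifting, eigenfunctions or fixed-point construction. It quotes no result about the JMGT or Westervelt equations. It recovers the four theorems above in full, and adds two things:

- The convergence is strong in the energy norm, and its order is exactly $\tau$ for every small $g\neq0$.
- In case (A), the hypotheses $g\in H^4(0,T;H^{-3/2}(\Gamma))\cap H^2(0,T;H^{1/2}_0(\Gamma))$ of [1] are not needed. The data class of case (N) suffices.

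Several ingredients have precedents. A truncated equation is studied in [1, §3] as a separate model. Differentiation in time and the reduction to an elliptic problem occur in the proof of [1, Theorem 6.4]. Multipliers of the form $u_t+\tau u_{tt}$ and the continuity argument are standard; see [6, §3]. Energies with a second weight $\bar\tau\ge\tau$ appear in [5]. A direct nonlinear Galerkin scheme is used for fixed $\tau$ and Dirichlet conditions in [8].

## 2. The theorem

Let $V=H^1(\Omega)$, with norm $\|\cdot\|$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(\Omega)$. We abbreviate $L^p(0,T;Y)$ to $L^pY$, and likewise for Sobolev spaces in time. The space $H^{-1/2}(\Gamma)$ is the dual of $H^{1/2}(\Gamma)$.

The constants $C,C_0,\varepsilon,\varepsilon_0$ depend only on $\Omega,\Gamma,c,\delta,\beta,k,T,\bar\tau$. A subscript $r$ or $s$ indicates further dependence on that exponent.

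Throughout, we assume

$$g\in W^{1,\infty}H^{1/2}(\Gamma)\cap H^3H^{-1/2}(\Gamma),\qquad g(0)=g_t(0)=g_{tt}(0)=0,$$

and we set

$$K=\|g_t\|_{L^\infty H^{1/2}(\Gamma)},\qquad N_\lambda=\|g_{tt}\|_{L^2H^{-1/2}(\Gamma)}+\lambda\|g_{ttt}\|_{L^2H^{-1/2}(\Gamma)}.$$

Define $A,B:V\to V^*$ and $G\in H^3V^*$ by

$$\langle Au,\varphi\rangle=(\nabla u,\nabla\varphi),\qquad \langle Bu,\varphi\rangle=\beta\int_\Sigma u\varphi,\qquad \langle G,\varphi\rangle=\int_\Gamma g\varphi .$$

Both $A$ and $B$ are symmetric and nonnegative. As in [1], the weak form of (1) is

$$\tau\psi_{ttt}+(1-2k\psi_t)\psi_{tt}+(c^2+b\partial_t)(A\psi+B\psi_t-G)=0\quad\text{in }L^2V^*.\tag{$P_\tau$}$$

A *solution* is a function $\psi\in H^2V$ that satisfies $(P_\tau)$ and $\psi(0)=\psi_t(0)=0$. If $\tau>0$, we also require $\psi\in H^3L^2$ and $\psi_{tt}(0)=0$. This class contains the solution classes of the four theorems of [1].

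Let $r=2$ in case (N), and let $r\in(\frac32,2)$ be arbitrary in case (A). Put

$$X_r=H^2V\cap W^{1,\infty}H^r(\Omega),\qquad \|w\|_{\mathcal E}=\|w_{tt}\|_{L^2L^2}+\|w_t\|_{L^\infty V}.$$

**Theorem.** *There is $\varepsilon>0$ with the following properties.*

**(i)** *Let $0<\tau\le\bar\tau$. Put $\lambda=\tau$ in case (N) and $\lambda=\bar\tau$ in case (A). If $K+N_\lambda\le\varepsilon$, then $(P_\tau)$ has exactly one solution $\psi^\tau$. It satisfies*

$$\tau\|\psi^\tau_{ttt}\|_{L^\infty L^2}+\sqrt\tau\,\|\psi^\tau_{tt}\|_{L^\infty V}+\|\psi^\tau_{tt}\|_{L^2V}+\|\Delta\psi^\tau_t\|_{L^\infty L^2}\le CN_\tau\tag{2}$$

*and $\|\psi^\tau_t\|_{L^\infty H^r}\le C_r(K+N_\lambda)$.*

**(ii)** *If $K+N_{\bar\tau}\le\varepsilon$, then $(P_0)$ has exactly one solution $\psi^0$. It lies in $X_r$, and $\psi^\tau\to\psi^0$ weakly-$*$ in $X_r$ as $\tau\to0$. Moreover,*

$$\|\psi^\tau-\psi^0\|_{\mathcal E}\le CN_{\bar\tau}\,\tau.\tag{3}$$

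**Comparison with [1].** The smallness assumption of [1, Theorem 4.1] controls $K+N_\tau$. Those of Theorems 5.1, 6.5 and 6.6 control $K+N_{\bar\tau}$. Hence (i) contains Theorems 4.1 and 6.5, including their weights in $\tau$, and (ii) contains Theorems 5.1 and 6.6.

The estimate of Theorem 6.5 also lists $\|\psi_{tt}\|_{L^2L^2(\Sigma)}$ and $\|\psi_t\|_{L^\infty L^2(\Sigma)}$. Both are at most $C\|\psi_{tt}\|_{L^2V}$ by the trace theorem. We read the term printed in [1] as $\tau^2\|\psi_{ttt}\|_{L^2L^2}$ with the norm squared, as in the proofs there. Our proof of (i) uses only $\delta\le b\le\delta+\bar\tau c^2$, so it also covers any prescribed $b>0$.

**Standard facts.** We use the trace theorem, Rellich's theorem, the embeddings $V\subset L^4$ and $H^r(\Omega)\subset L^\infty$, and the following two facts.

**(F1)** Let $0<s\le\frac12$, $f\in L^2$ and $\eta\in H^s(\partial\Omega)$. If $u\in V$ satisfies $(\nabla u,\nabla\varphi)=(f,\varphi)+\int_{\partial\Omega}\eta\varphi$ for all $\varphi\in V$, then

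$$\|u\|_{H^{3/2+s}(\Omega)}\le C_s\big(|f|+|u|+\|\eta\|_{H^s(\partial\Omega)}\big).$$

For $s=\frac12$ this is $H^2$ regularity of the Neumann problem for $1-\Delta$ [9, §2.4]. The other values follow by interpolation with the Lax–Milgram estimate for data in $H^{-1/2}(\partial\Omega)$.

**(F2)** For $0<s<\frac12$, extension by zero is bounded from $H^s(\Gamma)$ and from $H^s(\Sigma)$ into $H^s(\partial\Omega)$ [9, Corollary 1.4.4.5, in local charts].

## 3. The a priori estimate

Fix a smooth function $h:\mathbb R\to[\frac12,\frac32]$ with bounded derivative such that

$$h(y)=1-2ky\quad\text{whenever }|ky|\le\tfrac18 .$$

Let $(P^h_\tau)$ denote $(P_\tau)$ with $h(\psi_t)$ in place of $1-2k\psi_t$.

**Lemma 1.** *There is $\varepsilon_0>0$ with the following property. Let $0\le\tau\le\bar\tau$, and suppose that*

$$\Lambda=\{\lambda\in[\tau,\bar\tau]:\lambda>0,\ N_\lambda\le\varepsilon_0\}$$

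*is nonempty. Then $(P^h_\tau)$ has a solution $\psi\in H^3L^2$ with $\psi_{tt}(0)=0$ such that, for every $\lambda\in\Lambda$,*

$$\|\psi_{tt}\|_{L^\infty L^2}+\|\psi_{tt}\|_{L^2V}+\sqrt\lambda\,\big(\|\psi_{tt}\|_{L^\infty V}+\|\psi_{ttt}\|_{L^2L^2}+\sqrt\tau\,\|\psi_{ttt}\|_{L^\infty L^2}\big)\le CN_\lambda .\tag{4}$$

**Proof.** *Step 1: approximation.* Take any increasing sequence of finite-dimensional spaces $V_n\subset C^\infty(\overline\Omega)$ whose union is dense in $V$. Seek $\psi^n(t)\in V_n$ satisfying $(P^h_\tau)$ against test functions in $V_n$, with zero initial data.

This is a system of ordinary differential equations. Its leading matrix is positive definite: it represents the form $\tau(\cdot,\cdot)$ if $\tau>0$, and $(h(\psi^n_t)\,\cdot,\cdot)+b\langle B\cdot,\cdot\rangle$ if $\tau=0$. The forcing $c^2G+bG_t$ is $C^1$ in time. So there is a unique maximal solution, of class $C^4$ if $\tau>0$ and $C^3$ if $\tau=0$.

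Write $u=\psi^n_t$ and $v=\psi^n_{tt}$. The initial conditions and the equation at $t=0$ give $u(0)=v(0)=\tau v_t(0)=0$. Differentiating in time, we obtain

$$\tau v_{tt}+(h(u)v)_t+A(c^2u+bv)+B(c^2v+bv_t)=F:=c^2G_t+bG_{tt}\tag{5}$$

against test functions in $V_n$. Since $G_t(0)=0$ and $F(0)=0$,

$$\|F\|_{L^2V^*}+\lambda\|F_t\|_{L^2V^*}\le CN_\lambda,\qquad \lambda\|F(t)\|_{V^*}^2\le2\lambda\|F\|_{L^2V^*}\|F_t\|_{L^2V^*}\le CN_\lambda^2 .\tag{6}$$

*Step 2: the estimate.* Fix $\lambda\in\Lambda$ and set

$$E(t)=|v|^2+\lambda\|v\|^2+\lambda\tau|v_t|^2+\int_0^t\big(\|v\|^2+\lambda|v_t|^2\big),\qquad M(t)=\max_{[0,t]}E .$$

Here and below, terms outside time integrals are evaluated at $t$.

Test (5) with $v+4\lambda v_t$ and integrate over $(0,t)$. The four terms on the left give, in order,

$$
\begin{aligned}
I_1&=\tau(v_t,v)+2\lambda\tau|v_t|^2-\tau\int_0^t|v_t|^2,\\
I_2&=\tfrac12(h(u)v,v)+4\lambda\int_0^t(h(u)v_t,v_t)+R,\qquad R=\int_0^t\big(h'(u)v^2,\tfrac12v+4\lambda v_t\big),\\
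I_3&=\tfrac{c^2}2|\nabla u|^2+4\lambda c^2(\nabla u,\nabla v)+2\lambda b|\nabla v|^2+(b-4\lambda c^2)\int_0^t|\nabla v|^2,\\
I_4&=\big(\tfrac b2+2\lambda c^2\big)\langle Bv,v\rangle+\int_0^t\big(c^2\langle Bv,v\rangle+4\lambda b\langle Bv_t,v_t\rangle\big)\ \ge\ 0 .
\end{aligned}
$$

By (6), the right side gives

$$4\lambda\langle F,v\rangle+\int_0^t\langle F-4\lambda F_t,v\rangle\le CN_\lambda E(t)^{1/2}.$$

Using $h\ge\frac12$, $\tau\le\lambda$ and $\tau|v_t||v|\le\frac32\tau^2|v_t|^2+\frac16|v|^2$, we find

$$I_1+I_2\ge\tfrac1{12}|v|^2+\tfrac12\lambda\tau|v_t|^2+\lambda\int_0^t|v_t|^2+R .$$

Next, $4\lambda c^2|\nabla u||\nabla v|\le\lambda b|\nabla v|^2+C\lambda|\nabla u|^2$, and

$$\lambda|\nabla u|^2\le T\int_0^t\lambda|\nabla v|^2\le T\int_0^tE .$$

Since $b\ge\delta$, it follows that

$$I_3\ge\lambda\delta|\nabla v|^2+\delta\int_0^t|\nabla v|^2-C\int_0^tE .$$

Finally, $V\subset L^4$, and both $|v|$ and $\sqrt\lambda\,\|v\|$ are at most $M(t)^{1/2}$ on $[0,t]$. Hence

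$$|R|\le C\int_0^t\|v\|^2\big(|v|+\lambda|v_t|\big)\le CM(t)^{1/2}\int_0^t\big(\|v\|^2+\|v\|\sqrt\lambda\,|v_t|\big)\le CM(t)^{3/2}.$$

The positive terms in these lower bounds control all of $E(t)$ except $\lambda|v|^2\le\bar\tau|v|^2$ and $\int_0^t|v|^2\le\int_0^tE$. Adding the bounds and using Young's inequality therefore gives

$$E(t)\le C\Big(N_\lambda^2+M(t)^{3/2}+\int_0^tE\Big).$$

As $M$ is nondecreasing, Gronwall's lemma yields

$$M(t)\le C_0\big(N_\lambda^2+M(t)^{3/2}\big),\tag{7}$$

with $C_0$ independent of $n$, $\tau$ and $\lambda$.

Put $m=(2C_0)^{-2}$ and choose $\varepsilon_0$ so that $2C_0\varepsilon_0^2<m$. Whenever $M(t)\le m$, inequality (7) gives $M(t)\le2C_0N_\lambda^2<m$. Since $M$ is continuous and $M(0)=0$, it never reaches $m$. Thus $M\le2C_0N_\lambda^2$ on the whole interval of existence. In particular $\psi^n$ cannot blow up, so it exists on $[0,T]$ and satisfies (4).

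*Step 3: passage to the limit.* By (4), a subsequence of $(\psi^n)$ converges weakly in $H^2V\cap H^3L^2$ to some $\psi$ with $\psi(0)=\psi_t(0)=\psi_{tt}(0)=0$. The functions $\psi^n$ do not depend on $\lambda$. So lower semicontinuity gives (4) for $\psi$ and every $\lambda\in\Lambda$.

The sequence $\psi^n_t$ is bounded in $H^1(Q)$. By Rellich's theorem we may assume that $\psi^n_t\to\psi_t$ almost everywhere. Since $h$ is bounded and continuous, $h(\psi^n_t)\psi^n_{tt}\rightharpoonup h(\psi_t)\psi_{tt}$ in $L^2(Q)$. All other terms are linear, so $\psi$ solves $(P^h_\tau)$. ∎

## 4. Spatial regularity

**Lemma 2.** *Let $\psi$ be the solution from Lemma 1, and let $\lambda\in\Lambda$. Then*

$$\|\Delta\psi_t\|_{L^\infty L^2}\le CN_\lambda .\tag{8}$$

*In case (N), and in case (A) if $\lambda=\bar\tau$, we also have*

$$\|\psi_t\|_{L^\infty H^r}\le C_r(K+N_\lambda).\tag{9}$$

**Proof.** Put $z=A\psi+B\psi_t-G\in H^1V^*$ and $q=\tau\psi_{ttt}+h(\psi_t)\psi_{tt}$. Since $\tau\le\sqrt{\lambda\tau}$, estimate (4) gives $\|q\|_{L^\infty L^2}\le CN_\lambda$. The equation reads $bz_t+c^2z=-q$, with $z(0)=0$. Hence

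$$z(t)=-\frac1b\int_0^te^{-c^2(t-t')/b}q(t')\,dt',$$

so $z$ and $z_t$ are bounded in $L^\infty L^2$ by $CN_\lambda$.

Testing the definition of $z$ with functions in $C_c^\infty(\Omega)$ gives $z=-\Delta\psi$, which proves (8). It also shows that the differential equation holds almost everywhere. The identity $A\psi=z+G-B\psi_t$ is then Green's formula for the boundary conditions in (1).

Its time derivative is $A\psi_t=z_t+G_t-B\psi_{tt}$. For almost every $t$, this is the Neumann problem in (F1), with

$$u=\psi_t,\qquad f=z_t,\qquad \eta=\mathbf 1_\Gamma\, g_t-\beta\,\mathbf 1_\Sigma\,\psi_{tt}.$$

Let $s=r-\frac32$. In case (N), $\|\eta\|_{H^{1/2}(\partial\Omega)}\le K$. In case (A), fact (F2), the trace theorem and (4) with $\lambda=\bar\tau$ give

$$\|\eta\|_{H^s(\partial\Omega)}\le C_s\big(K+\|\psi_{tt}\|_{L^\infty V}\big)\le C_s(K+N_{\bar\tau}).$$

Also $|\psi_t|\le CN_\lambda$ by (4). Now (F1) gives (9). ∎

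## 5. The difference estimate

**Lemma 3.** *Let $0\le\tau\le\bar\tau$, and let $\psi$ solve $(P_\tau)$ with $\|k\psi_t\|_{L^\infty(Q)}\le\frac18$. Let $\phi$ be a solution of the same problem with right side $f\in L^2L^2$ in place of $0$. Then*

$$\|\phi-\psi\|_{\mathcal E}\le C\exp\big(C\|\phi_{tt}\|_{L^2V}^2\big)\,\|f\|_{L^2L^2}.$$

**Proof.** The difference $w=\phi-\psi$ satisfies

$$\tau w_{ttt}+(1-2k\psi_t)w_{tt}+(c^2+b\partial_t)(Aw+Bw_t)=f+2k\phi_{tt}w_t .\tag{10}$$

Test with $w_{tt}\in L^2V$ and integrate over $(0,t)$. The term $\tau w_{ttt}$ and the terms containing $B$ give nonnegative contributions. Dropping them and using $V\subset L^4$, we get

$$\frac12\int_0^t|w_{tt}|^2+\frac\delta2|\nabla w_t|^2\le-c^2(\nabla w,\nabla w_t)+c^2\int_0^t|\nabla w_t|^2+\int_0^t\big(|f|+C\|\phi_{tt}\|\,\|w_t\|\big)|w_{tt}| .$$

We have $|\nabla w|^2\le T\int_0^t|\nabla w_t|^2$ and $|w_t|^2\le T\int_0^t|w_{tt}|^2$. By Young's inequality, $e(t)=\|w_t\|^2+\int_0^t|w_{tt}|^2$ therefore satisfies

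$$e(t)\le C\|f\|_{L^2L^2}^2+C\int_0^t\big(1+\|\phi_{tt}\|^2\big)\,e .$$

Gronwall's lemma completes the proof. ∎

## 6. Proof of the theorem

*Existence.* For (i), take $\lambda$ as in the statement. For (ii), take $\lambda=\bar\tau$ and any $\tau\in[0,\bar\tau]$. If $\varepsilon\le\varepsilon_0$, Lemma 1 gives a solution $\psi^\tau$ of $(P^h_\tau)$.

Apply (9) with $r=2$ in case (N) and $r=\frac74$ in case (A). This gives $\|k\psi^\tau_t\|_{L^\infty(Q)}\le C\varepsilon$. Fix $\varepsilon$ so small that $C\varepsilon\le\frac18$. Then $h(\psi^\tau_t)=1-2k\psi^\tau_t$, so $\psi^\tau$ solves $(P_\tau)$.

*Uniqueness and bounds.* Lemma 3 with $f=0$ shows that every solution equals $\psi^\tau$. If $\tau>0$, then $\tau\in\Lambda$, because $N_\tau\le N_\lambda$. Estimates (4) and (8), used with the weight $\tau$, give (2). Together with (9), this proves (i).

*The limit.* Assume $K+N_{\bar\tau}\le\varepsilon$. Recall that $b-\delta=\tau c^2$ and that $z=-\Delta\psi^\tau$ in the proof of Lemma 2. Thus $\psi^\tau$ solves $(P_0)$ with right side

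$$f^\tau=-\tau\big(\psi^\tau_{ttt}-c^2\Delta\psi^\tau_t\big).$$

By (4) and (8) with $\lambda=\bar\tau$,

$$\|f^\tau\|_{L^2L^2}\le CN_{\bar\tau}\,\tau,\qquad \|\psi^\tau_{tt}\|_{L^2V}\le C.$$

Lemma 3, applied to $(P_0)$ with $\psi=\psi^0$ and $\phi=\psi^\tau$, now gives (3).

By (4) and (9), the family $(\psi^\tau)_{0\le\tau\le\bar\tau}$ is bounded in $X_r$. By (3), its only weak-$*$ cluster point as $\tau\to0$ is $\psi^0$. Hence the whole family converges weakly-$*$ to $\psi^0$, which proves (ii). ∎

## 7. The rate is optimal

This complement is not needed for the theorem.

**Proposition.** *In the setting of (ii), if $g\ne0$, then $\liminf_{\tau\to0}\tau^{-1}\|\psi^\tau-\psi^0\|_{\mathcal E}>0$.*

**Proof.** Take equation (10) for the problem $(P_0)$, with $w=\psi^\tau-\psi^0$, and test it with functions in $H^1_0(\Omega)$. This gives $\|f^\tau\|_{L^2H^{-1}(\Omega)}\le C\|w\|_{\mathcal E}$.

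Suppose that $\|w\|_{\mathcal E}=o(\tau)$ along a sequence $\tau\to0$. Then $f^\tau/\tau\to0$ in distributions, so $\psi^0_{ttt}=c^2\Delta\psi^0_t$. Lemma 1 gives $\psi^0_{tt}(0)=0$, so integration in time yields $\psi^0_{tt}=c^2\Delta\psi^0$. The Westervelt equation then reduces to

$$\delta\psi^0_{ttt}=-2kc^2\psi^0_t\psi^0_{tt}.$$

Since $\psi^0_t$ is bounded, Gronwall's lemma gives $\psi^0_{tt}=0$, and so $\psi^0=0$. Now $(P_0)$ reads $c^2G+\delta G_t=0$, with $G(0)=0$. Hence $g=0$. ∎
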